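\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\Dom{\mathcal D}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\jp#1{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Self-adjoint Laplacians with a singular Robin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
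We study the Laplacian on a smooth bounded domain of dimension $d\ge3$ under the Berry--Dennis boundary condition $a\,\partial_\nu u=u$, where $a$ changes sign across a hypersurface $Z$ of the boundary. Imposing the phase condition of Marletta and Rozenblum at every point of $Z$ gives a self-adjoint operator if the phase is null-homotopic, and in dimension three only then. The spectrum is the whole real line for a residual set of constant shifts of the phase, although in dimension three it is discrete for almost every shift.
\end{abstract}
\maketitle

\section{Introduction}

Berry and Dennis \cite{BD} considered a planar Robin problem whose coefficient passes through infinity at a boundary point, and met the paradox that every complex number is an eigenvalue. Marletta and Rozenblum \cite{MR} resolved it by adding a phase condition at that point. We have two aims: to determine whether this condition still defines a self-adjoint operator in higher dimensions, where the point becomes a submanifold, and to find out what happens to the spectrum.

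The existing results are two-dimensional. There each singular point contributes deficiency indices $(1,1)$, every phase gives a self-adjoint operator, and the resolvent is always compact; see \cite{MR,Be} for the separable model and Nazarov and Popoff \cite{NP} for general smooth domains. To our knowledge the case $d\ge3$ has remained untreated. The deficiency indices are then infinite. The theory of edge boundary problems \cite{Ma,KM} requires an elliptic condition along the edge, and the phase condition is never elliptic. As we shall see, neither self-adjointness nor discreteness of the spectrum survives unconditionally.

Let $\Omega\subset\R^d$, $d\ge3$, be a bounded domain with smooth boundary $Y$ and outer normal $\nu$. Let $a\in C^\infty(Y)$ be real. We assume throughout that
\[
Z=\{a=0\}\ne\varnothing,\qquad da\neq0\text{ on }Z,
\]
and we put $b=|\nabla a|^{-1}$ on $Z$. Consider $A=-\Delta$ on
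\[
\Dom_{\max}=\{u\in L^2(\Omega):\Delta u\in L^2(\Omega),\ a\,\partial_\nu u=u\text{ on }Y\}.
\]
In the half-space $\{t>0\}$, with $a=x/b$ and $b$ constant, the boundary condition is satisfied by the harmonic functions
\begin{equation}\label{model}
c_+(t-ix)^{ib}+c_-(t+ix)^{-ib},
\end{equation}
and the condition of \cite{MR} fixes the phase of $c_+/c_-$. In general we construct traces $\gamma_\pm:\Dom_{\max}\to H^{-2}(Z)$ that play the role of $c_\pm$. For $\theta\in C^\infty(Z;\R/2\pi\Z)$ we let $A_\theta$ be the restriction of $A$ to
\begin{equation}\label{Dtheta}
\Dom_\theta=\{u\in\Dom_{\max}:\gamma_+u=e^{i\theta}\gamma_-u\}.
\end{equation}

Our main results are Theorems \ref{SA} and \ref{Spec}. The first says that $A_\theta$ is self-adjoint whenever $\theta$ is null-homotopic, and that for $d=3$ this condition is also necessary. The second concerns the family $A_{\theta+c}$, $c\in\R$, for null-homotopic $\theta$. In every dimension $d\ge3$,
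\[
\spec A_{\theta+c}=\R\quad\text{for a residual set of }c,
\]
while for $d=3$ the resolvent is compact for almost every $c$. No symmetry of $\Omega$ or $a$ is assumed, and $b$ may vary along $Z$.

The proofs rest on two reductions, from $\Omega$ to $Y$ and from $Y$ to $Z$. They turn the equation $(A_\theta-\lambda)u=0$ into $(1-T)g\in C^\infty(Z)$, where $g=\gamma_+u$ and $T$ is a pseudodifferential operator on $Z$ with symbol
\begin{equation}\label{Phi}
e^{-i\Phi},\qquad \Phi(y,\eta)=2b(y)\log\jp\eta-\theta(y).
\end{equation}
For isolated conical points, the reduction of a resolvent problem to the singular coefficients, on which the dilation group acts, was developed by Gil, Krainer and Mendoza \cite{GKM}. There the reduced operator is a finite matrix. Here dilation produces the factor $\jp\eta^{-2ib}$, and the symbol of $1-T$ vanishes at arbitrarily high frequencies.

If $\theta$ is real-valued, the characteristic set $\{\Phi\in2\pi\Z\}$ is a union of compact shells separated by elliptic regions. The shells decouple up to rapidly decreasing errors, somewhat as in the barrier argument of Simon and Spencer \cite{SS}. A weak estimate obtained from Green's formula then suffices to make $1-T$ hypoelliptic. If $d=3$ and $\theta$ winds, the shells join into spirals, and an index argument yields a solution that escapes along them.

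Section \ref{sec-prelim} fixes notation and performs the first reduction. Section \ref{sec-normal} brings the boundary equation into the form of an evolution equation, from which the traces and Green's formula are derived in Section \ref{sec-ext}. Operators with symbol \eqref{Phi} are analyzed in Section \ref{sec-phase}, and the main theorems are proved in Section \ref{sec-main}. An appendix recalls a classical bound for resolvents of unitary operators.

\section{Preliminaries}\label{sec-prelim}

We give $Z$ the induced metric and density $dy$, and put $\Lambda=(1-\Delta_Z)^{1/2}$. The norm of $H^s(Z)$ is written $\|\cdot\|_s$. All $L^2$ pairings are written $(\cdot,\cdot)$ and are linear in the first argument. The letter $\eps$ stands for an arbitrarily small positive number, and $\ell$ for an arbitrarily large one. Constants in $\lesssim$ may depend on both.

Take Fermi coordinates about $Z$ in $Y$, and reparametrize the normal variable so that the surface measure becomes $dx\,dy$. This identifies a neighborhood of $Z$ with $(-x_0,x_0)\times Z$. The dual metric at $x=0$ is $\xi^2+|\eta|^2$, and with a suitable sign of $x$ we have
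\[
a=x\,h(x,y),\qquad h>0,\qquad h(0,y)=1/b(y).
\]
Fix real $\chi,\chi_1\in C_0^\infty(-x_0,x_0)$ with $\chi=1$ near $0$ and $\chi_1=1$ near $\supp\chi$. A hat denotes the Fourier transform $\int e^{-ix\xi}(\cdot)\,dx$. We set $H^{r,s}=H^r(\R;H^s(Z))$, so that for $r,s\ge0$
\[
H^{r+s}(\R\times Z)\subset H^{r,s},\qquad H^{-r,-s}\subset H^{-r-s}(\R\times Z).
\]

Let $S^k$ and $\Psi^k$ be the symbols and operators of order $k$ and type $(1,0)$ on $Z$, with their Fr\'echet topologies \cite{Ho}. An $O$-estimate in such a space refers to every seminorm. We fix a quantization $\Op$ built from charts and a partition of unity; it sends functions of $y$ to multiplication operators. Put
\[
S^{k+}=\bigcap_{\eps>0}S^{k+\eps},\qquad \Psi^{k+}=\bigcap_{\eps>0}\Psi^{k+\eps}.
\]
For example, $\jp\eta^{ib(y)}\in S^{0+}$. We say that $T\in\Psi^{0+}$ \emph{has symbol} $t\in S^{0+}$ if $T-\Op(t)\in\Psi^{-1+}$.

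We use the commutator criterion of Coifman and Meyer \cite{CM}, see also \cite[Theorem 5.3.1]{RT}. It states that an operator on $C^\infty(Z)$ lies in $\Psi^0$ if and only if it and all its iterated commutators with smooth vector fields are bounded on $L^2(Z)$. By the open mapping theorem, the norms of these operators define the topology of $\Psi^0$.

For the following facts see \cite{LM,Gr}. A function with $u,\Delta u\in L^2(\Omega)$ has traces $u|_Y\in H^{-1/2}(Y)$ and $\partial_\nu u\in H^{-3/2}(Y)$, depending continuously on $u$ in the graph norm. Let $A_N$ be the Neumann Laplacian, and let $\lambda\notin\spec A_N$. The Poisson operator $K(\lambda):H^{-3/2}(Y)\to L^2(\Omega)$ solves $(A-\lambda)u=0$, $\partial_\nu u=\vp$. The operator $N(\lambda)\vp=K(\lambda)\vp|_Y$ is classical pseudodifferential of order $-1$, and its principal symbol is the reciprocal of the length of the covector. Moreover,
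\begin{equation}\label{decomp}
u=K(\lambda)\partial_\nu u+(A_N-\lambda)^{-1}(A-\lambda)u,\qquad (A_N-\lambda)^{-1}f|_Y=K(\bar\lambda)^*f.
\end{equation}
The difference $N(\lambda)-N(-1)$ maps $H^{-3/2}(Y)$ to $H^{3/2}(Y)$, and
\begin{equation}\label{imN}
\im\bigl((N(\lambda)-N(-1))\vp,\vp\bigr)=\im\lambda\,\|K(\lambda)\vp\|^2 .
\end{equation}

Put $P(\lambda)=a-N(\lambda)$ and
\[
\B=\{\vp\in H^{-3/2}(Y):P(\lambda)\vp\in H^{3/2}(Y)\},
\]
with the graph norm. Up to equivalence of norms, $\B$ does not depend on $\lambda$. On $\B$ define
\[
\omega(\vp,\vp')=(P(-1)\vp,\vp')-(\vp,P(-1)\vp').
\]

\begin{lemma}\label{reduction}
The map $u\mapsto\partial_\nu u$ is bounded from $\Dom_{\max}$ to $\B$, and
\begin{equation}\label{bdryeq}
P(\lambda)\partial_\nu u=K(\bar\lambda)^*(A-\lambda)u,\qquad (Au,v)-(u,Av)=\omega(\partial_\nu u,\partial_\nu v).
\end{equation}
Every $\vp\in\B$ equals $\partial_\nu u$ for some $u\in\Dom_{\max}$ with $\|(A-\lambda)u\|\lesssim\|P(\lambda)\vp\|_{H^{3/2}}$.
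\end{lemma}

\begin{proof}
By \eqref{decomp}, the first identity is the boundary condition itself. The second follows on inserting \eqref{decomp} with $\lambda=-1$ for $u$ and $v$. Given $\vp$, take $u=K(\lambda)\vp+w$, where $w\in H^2(\Omega)$ is a bounded extension of the data $w|_Y=P(\lambda)\vp$, $\partial_\nu w=0$.
\end{proof}

\section{Normal form}\label{sec-normal}

Fix $\lambda\notin\spec A_N$ and write $P=P(\lambda)$, $N=N(\lambda)$. The operator $P$ is elliptic off $Z$. Near $Z$ we first remove the dependence of $N$ on $x$. The Fourier transform then turns $P\vp=0$ into an ordinary differential equation in $\xi$, whose solutions we follow to $\xi=\pm\infty$.

\begin{lemma}\label{division}
There are properly supported classical pseudodifferential operators $Q$, $M$, $R$ on $\R\times Z$ such that
\[
(x-M)\vp=Q(\chi_1h^{-1}P\vp)+R\vp\qquad\text{if }\supp\vp\subset\supp\chi\times Z.
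\]
Here $Q$ is elliptic of order $0$ and $R$ is smoothing. The operator $M$ has order $-1$, commutes with translations in $x$, and has principal symbol $b(y)(\xi^2+|\eta|^2)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $N_0=\chi_1h^{-1}N\chi_1$ and $P_0=x-N_0$. Then $P_0\vp=\chi_1h^{-1}P\vp$ for the $\vp$ in question.

Write the kernel of a compactly supported operator $E$ of order $-k$ as $e(x',x-x',y,y')$. Taylor's formula in the first argument gives $E=E^\flat+E_1x$. Here $E^\flat$ has kernel $e(0,x-x',y,y')$, and $E_1$ is properly supported of order $-k$. Thus
\[
E=E^\flat+E_1P_0+E_1N_0,
\]
and the last term is compactly supported of order $-k-1$.

Start with $E=N_0$, iterate, and sum asymptotically. This gives $N_0=M+Q_1P_0$ modulo a smoothing operator, with $Q_1$ of order $-1$ and $M$ as stated. Hence $(1+Q_1)P_0=x-M$ modulo a smoothing operator.
\end{proof}

The Fourier transform turns $M$ into a family $M(\xi)$ on $Z$ of order $-1$ with parameter $\xi$. Its local symbols satisfy
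\[
|\partial_\xi^j\partial_\eta^\alpha\partial_y^\beta m|\lesssim(1+|\xi|+|\eta|)^{-1-j-|\alpha|}.
\]
Since the principal symbol is real, we have in $\Psi^0$
\begin{equation}\label{M1}
\partial_\xi^jM(\xi)=O(\jp\xi^{-1-j}),\qquad M(\xi)-M(\xi)^*=O(\jp\xi^{-2}).
\end{equation}
Let $\mu=b\bigl((\xi^2+\jp\eta^2)^{-1/2}-\jp\xi^{-1}\bigr)$. For $0<\kappa<1$ the same symbol estimates give
\begin{equation}\label{M2}
\begin{aligned}
\mu&=O(\jp\xi^{-1-\kappa})&&\text{in }S^\kappa,\\
M(\xi)-b\jp\xi^{-1}-\Op(\mu)&=O(\jp\xi^{-1-\kappa})&&\text{in }\Psi^{\kappa-1}.
\end{aligned}
\end{equation}

Let $V(\xi,\xi')$ solve $i\partial_\xi V=M(\xi)V$ with $V(\xi',\xi')=1$. It exists on each $H^s(Z)$ because $M(\xi)$ is bounded there. Put $V(\xi)=V(\xi,0)$ and $\beta(\xi)=b\arsinh\xi$.

\begin{proposition}\label{evolution}
We have $V(\xi)^{\pm1}=O(\jp\xi^\eps)$ and $\partial_\xi^jV(\xi)=O(\jp\xi^{\eps-j})$ in $\Psi^0$. The limits
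\[
W_\pm=(2\pi b)^{-1/2}\lim_{\xi\to\pm\infty}e^{i\beta(\xi)}V(\xi)
\]
exist in $\Psi^{0+}$, are invertible in $\Psi^{0+}$, and have symbols $(2\pi b)^{-1/2}\jp\eta^{\pm ib}$.
\end{proposition}

\begin{proof}
By \eqref{M1} and Gronwall's inequality, $V(\xi,\xi')$ is uniformly bounded on $L^2(Z)$. For a vector field $X$,
\[
[X,V(\xi,\xi')]=-i\int_{\xi'}^\xi V(\xi,\tau)[X,M(\tau)]V(\tau,\xi')\,d\tau .
\]
All iterated commutators of $M(\tau)$ have norm $O(\jp\tau^{-1})$. By induction, the $k$-fold commutators of $V(\xi,\xi')$ have norm $O(\log^k(2+|\xi|+|\xi'|))$. The commutator criterion gives the bound for $V(\xi)^{\pm1}$, and differentiating the equation gives the bound for the derivatives.

The family $\tilde V=e^{i\beta}V$ satisfies
\[
i\tilde V'=\tilde M\tilde V,\qquad \tilde M=e^{i\beta}(M-b\jp\xi^{-1})e^{-i\beta}.
\]
Since $e^{\pm i\beta}=O(\jp\xi^\eps)$ in $\Psi^0$, \eqref{M2} shows that $\tilde M$ is $O(\jp\xi^{-1-\kappa/2})$ in $\Psi^\kappa$, and that $\tilde M-\Op(\mu)$ obeys the same bound in $\Psi^{\kappa-1}$. So the derivatives of $\tilde V$ and $\tilde V^{-1}$ are integrable in $\Psi^\kappa$ for every $\kappa>0$. Both families therefore converge at $\pm\infty$, and their limits are inverse to each other.

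To find the symbols, let $v=\exp(i\int_0^\xi\mu)$. The exponent is imaginary and converges in every $S^\kappa$. Hence $v$ is bounded in every $S^\kappa$ and converges there to $\jp\eta^{\mp ib}$ as $\xi\to\pm\infty$. Now
\[
(\Op(v)\tilde V)'=i\bigl(\Op(v\mu)-\Op(v)\tilde M\bigr)\tilde V
\]
is integrable in $\Psi^{2\kappa-1}$, and $\Op(v)\tilde V=1$ at $\xi=0$. It follows that
\[
\Op(\jp\eta^{\mp ib})\,\tilde V(\pm\infty)-1\in\Psi^{-1+}.\qedhere
\]
\end{proof}

\begin{definition}
The scattering operator is $S=S(\lambda)=W_-W_+^{-1}$. It is invertible in $\Psi^{0+}$ and has symbol $\jp\eta^{-2ib}$.
\end{definition}

The factor $e^{i\beta}$ is the usual long-range modification of wave operators. Scattering operators between the radial sets of other zeroth order operators have been studied by Wang \cite{Wa}.

\section{Closed extensions}\label{sec-ext}

For $\vp\in\B$ define
\begin{equation}\label{traces}
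\gamma_\pm\vp=(2\pi b)^{-1/2}\lim_{\xi\to\pm\infty}(2|\xi|)^{\pm ib}\,\widehat{\chi\vp}(\xi),
\end{equation}
and for $u\in\Dom_{\max}$ put $\gamma_\pm u=\gamma_\pm\partial_\nu u$. The definition does not involve $\lambda$. Let
\[
\B^\infty=\{\vp\in\B:\chi\vp\in H^{-1,s}\text{ for all }s\}
\]
be the space of tangentially smooth elements.

\begin{remark}
For the function \eqref{model}, the formula
\[
(t-ix)^{ib}=\frac1{\Gamma(-ib)}\int_0^\infty\xi^{-ib-1}e^{-\xi(t-ix)}\,d\xi,
\]
regularized at $\xi=0$, gives $\gamma_\pm=(2\pi/b)^{1/2}2^{\pm ib}c_\pm/\Gamma(\mp ib)$. Thus \eqref{Dtheta} prescribes the phase of $c_+/c_-$ up to a smooth real function of $b$. Such a correction does not change the homotopy class.
\end{remark}

\begin{proposition}\label{traceprop}
The limits \eqref{traces} exist in $H^{-2}(Z)$ and define bounded maps $\B\to H^{-2}(Z)$. For $\vp\in\B$ we have $\chi\vp\in H^{-1/2-\eps,-2}$, and the following hold.
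\begin{enumerate}[$(i)$]
\item $\|\gamma_-\vp-S\gamma_+\vp\|_s\lesssim\|\vp\|_\B$ for every $s<1$.
\item If $P\vp$ is smooth, so is $\gamma_-\vp-S\gamma_+\vp$. If $\gamma_+\vp$ is smooth as well, then $\vp\in\B^\infty$.
\item If $\vp\in\B^\infty$, the limits exist in $C^\infty(Z)$. Also, $\chi\vp\in H^{-1/2-\eps,s}$ and $x\chi\vp\in H^{1/4,s}$ for all $s$.
\item $\|\vp\|_{H^{-4/3}(Y)}\lesssim\|\gamma_+\vp\|_{-3/4}+\|\vp\|_\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By ellipticity $\vp$ is in $H^{3/2}$ away from $Z$. The commutator $[P,\chi]$ is smoothing near $Z$, so $\chi\vp\in\B$. By Lemma \ref{division}, $f=(x-M)\chi\vp$ is compactly supported and $\|f\|_{H^{3/2}}\lesssim\|\vp\|_\B$. If $P\vp$ is smooth, then so is $f$.

The function $\psi=\widehat{\chi\vp}$ solves $i\psi'-M(\xi)\psi=\hat f$. Therefore
\begin{equation}\label{duhamel}
\psi(\xi)=V(\xi)p(\xi),\qquad p(\xi)=\psi(0)-i\int_0^\xi V(\tau)^{-1}\hat f(\tau)\,d\tau,
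\end{equation}
where $\|\psi(0)\|_{-3/2}\lesssim\|\vp\|_\B$. For $0\le s<1$ we have $f\in H^{3/2-s,s}$ with $3/2-s>1/2$. Hence
\begin{equation}\label{L1}
\int_\R\|V(\tau)^{-1}\hat f(\tau)\|_s\,d\tau\lesssim\|\vp\|_\B .
\end{equation}
So $p(\pm\infty)$ exist in $H^{-3/2}(Z)$. As $\arsinh\xi=\pm\log2|\xi|+O(\xi^{-2})$, we obtain
\[
\gamma_\pm\vp=W_\pm p(\pm\infty),\qquad \gamma_-\vp-S\gamma_+\vp=W_-\bigl(p(-\infty)-p(+\infty)\bigr).
\]
The bound $\|\psi(\xi)\|_{-3/2}=O(\jp\xi^\eps)$ gives the stated regularity of $\chi\vp$, and \eqref{L1} gives $(i)$.

If $f$ is smooth, the integral in \eqref{L1} is finite for every $s$. This gives $(ii)$, since $p$ is then bounded in $C^\infty(Z)$ as soon as $p(+\infty)$ is smooth.

If $\vp\in\B^\infty$, then $f\in H^{3/2,0}\cap H^{-1,s}$ for all $s$. By interpolation $f\in H^{1,s}$ for all $s$. Also $\psi(0)$ is smooth. Thus $p(\xi)$ converges in $C^\infty(Z)$, and $(iii)$ follows from \eqref{duhamel} and $x\chi\vp=M\chi\vp+f$.

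Finally, $p(+\infty)=W_+^{-1}\gamma_+\vp$ and \eqref{L1} give
\[
\|\psi(\xi)\|_{-3/4-\eps}\lesssim\jp\xi^\eps\bigl(\|\gamma_+\vp\|_{-3/4}+\|\vp\|_\B\bigr).
\]
This bounds $\chi\vp$ in $H^{-1/2-2\eps,-3/4-\eps}\subset H^{-4/3}$, which proves $(iv)$.
\end{proof}

To prescribe the traces, choose smooth functions $\vartheta_\pm(\xi)$ with $\vartheta_++\vartheta_-=1$ and $\vartheta_\pm=0$ for $\mp\xi\ge1$. Set
\[
G_\pm g=\chi\,\mathcal F^{-1}_{\xi\to x}\bigl(\vartheta_\pm(\xi)V(\xi)W_\pm^{-1}g\bigr),\qquad G=G_++G_-S.
\]
Note that $Gg=\chi\mathcal F^{-1}(VW_+^{-1}g)$.

\begin{lemma}\label{poisson}
\begin{enumerate}[$(i)$]
\item For smooth $g$ we have $G_\pm g\in\B^\infty$, $\gamma_\pm G_\pm g=g$ and $\gamma_\mp G_\pm g=0$. The maps $PG_\pm:C^\infty(Z)\to C^\infty(Y)$ are continuous.
\item The operator $G$ maps $H^{-\ell}(Z)$ to $H^{-\ell-1}(Y)$, and $PG$ is smoothing. It maps $H^{-3/4}(Z)$ to $\B$, with $\gamma_+G=1$ and $\gamma_-G=S$.
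\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the inverse Fourier transform appearing in $G_\pm g$ or in $Gg$. In the first case, with $g$ smooth, $(x-M)w=i\mathcal F^{-1}(\vartheta_\pm'VW_\pm^{-1}g)$ is smooth. In the second case $(x-M)w=0$ for every distribution $g$.

Since $x-M$ is elliptic for $x\neq0$, $w$ is smooth there. Hence $(x-M)\chi w$ is smooth, and so is $P\chi w$, by Lemma \ref{division} and the ellipticity of $Q$. Continuity follows from the closed graph theorem.

For $g\in H^s(Z)$, Proposition \ref{evolution} gives $w\in H^{-1/2-\eps,s-\eps}$, and this yields the mapping properties. The bounds for $\partial_\xi^jV$ show that $(1-\chi^2)w$ is a Schwartz function of $x$ with values in $H^{s-\eps}(Z)$. The traces can therefore be computed from $\hat w$, which gives the stated values.
\end{proof}

\begin{proposition}\label{green}
For $\vp\in\B$ and $\vp'\in\B^\infty$,
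\[
\omega(\vp,\vp')=i(\gamma_+\vp,\gamma_+\vp')-i(\gamma_-\vp,\gamma_-\vp').
\]
\end{proposition}

\begin{proof}
The form $\omega$ vanishes if either argument is in $H^{3/2}(Y)$. We may thus replace $\vp,\vp'$ by $\phi=\chi\vp$, $\phi'=\chi\vp'$. We may also replace $P(-1)$ by the symmetric operator $\tilde P=\chi_1P(-1)\chi_1=\tilde a-\tilde N$ on $\R\times Z$.

Let $F\in C_0^\infty(\R)$ be real and equal to $1$ near $0$, and put $F_R=F(D_x/R)$. Then $F_R\phi'$ is smooth, and $F_R\to1$ strongly on $H^{\pm3/2}(\R\times Z)$. Consequently
\[
\omega(\vp,\vp')=\lim_{R\to\infty}(\phi,[\tilde P,F_R]\phi').
\]

Regard $\tilde a$ and $\tilde N$ as pseudodifferential operators in $x$, of orders $0$ and $-1$, whose symbols take values in the bounded operators on $H^2(Z)$. The scalar symbol $F(\xi/R)-1$ tends to zero in order $\eps$. Thus
\[
[\tilde P,F_R]=iR^{-1}F'(D_x/R)\,\partial_x\tilde a+E_R,
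\]
where $E_R\to0$ in order $\eps-2$ and $R^{-1}F'(\xi/R)\to0$ in order $\eps-1$.

By Proposition \ref{traceprop},
\[
\phi\in H^{-1/2-\eps,-2},\qquad \phi'\in H^{-1/2-\eps,2},\qquad (\partial_x\tilde a-b^{-1})\phi'\in H^{1/4,2}.
\]
So $E_R$ contributes nothing to the limit, and $\partial_x\tilde a$ may be replaced by $b^{-1}$. We are left with
\[
\omega(\vp,\vp')=-\frac i{2\pi}\lim_{R\to\infty}\int R^{-1}F'(\xi/R)\,\bigl(\hat\phi(\xi),b^{-1}\hat\phi'(\xi)\bigr)\,d\xi .
\]
The pairing under the integral tends to $2\pi(\gamma_\pm\vp,\gamma_\pm\vp')$ as $\xi\to\pm\infty$. The integral of $F'$ over $\pm\xi>0$ is $\mp1$, and the formula follows.
\end{proof}

Let $A_\theta^\infty$ be the restriction of $A$ to $\Dom^\infty_\theta=\{u\in\Dom_\theta:\partial_\nu u\in\B^\infty\}$. Let $A_{\min}$ be its restriction to $\Dom_{\max}\cap C^\infty(\overline\Omega)$.

\begin{corollary}\label{adjoint}
The operator $A_{\min}$ is symmetric with infinite deficiency indices, and its adjoint has domain $\Dom_{\max}$. For every $\theta$, the operator $A_\theta^\infty$ is symmetric and $(A^\infty_\theta)^*=A_\theta$.
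\end{corollary}

\begin{proof}
Suppose $u,\Delta u\in L^2(\Omega)$ and $v$ is in the domain of $A_{\min}$. Then
\[
(Au,v)-(u,Av)=(u|_Y-a\partial_\nu u,\partial_\nu v),
\]
and $\partial_\nu v\in C^\infty(Y)$ is arbitrary. This identifies $A_{\min}^*$.

By Lemmas \ref{reduction} and \ref{poisson}, every pair of smooth traces is attained by a function with Neumann data in $\B^\infty$. Proposition \ref{green} then shows that $\im(Au,u)$ is positive definite on one infinite-dimensional subspace and negative definite on another. So both deficiency indices are infinite.

Smooth functions have zero traces, hence $A_{\min}\subset A_\theta^\infty$. For $u\in\Dom_{\max}$ and $v\in\Dom_\theta^\infty$,
\[
(Au,v)-(u,Av)=i(e^{-i\theta}\gamma_+u-\gamma_-u,\gamma_-v).
\]
Since $\gamma_-v\in C^\infty(Z)$ is arbitrary, the last assertion follows.
\end{proof}

Put $T=T(\lambda)=e^{i\theta}S(\lambda)$. It has the symbol \eqref{Phi}, and
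\begin{equation}\label{reduced}
(1-T)\gamma_+u=e^{i\theta}(\gamma_--S\gamma_+)u\qquad\text{for }u\in\Dom_\theta.
\end{equation}

\begin{proposition}\label{energy}
If $\lambda\notin\R$, then for $g\in C^\infty(Z)$
\begin{equation}\label{weak}
\|g\|_{-2}^2\lesssim\|(1-T)g\|_0\|g\|_1+\|g\|^2_{-\ell}.
\end{equation}
If $\lambda\in\R\setminus\spec A_N$, then $T$ differs from a unitary operator $U$ by a smoothing operator.
\end{proposition}

\begin{proof}
Apply Proposition \ref{green} to $\vp=\vp'=Gg$ and use \eqref{imN}. This gives
\[
\|g\|_0^2-\|Tg\|_0^2=2\im\lambda\,\|K(\lambda)Gg\|^2+2\im(PGg,Gg).
\]
By Lemma \ref{poisson}, the last term is $O(\|g\|_{-\ell}^2)$. Also
\[
\|g\|_{-2}=\|\gamma_+Gg\|_{-2}\lesssim\|Gg\|_\B\lesssim\|K(\lambda)Gg\|+\|g\|_{-\ell}.
\]
Since $\bigl|\|g\|^2_0-\|Tg\|_0^2\bigr|\lesssim\|(1-T)g\|_0\|g\|_1$, we obtain \eqref{weak}.

For real $\lambda$, polarization shows that $T^*T-1$ is smoothing. As $T$ is invertible in $\Psi^{0+}$, the operator $T^*T$ is invertible on $L^2(Z)$, and $(T^*T)^{-1/2}-1$ is smoothing. Then $U=T(T^*T)^{-1/2}$ is an isometry with dense range, hence unitary.
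\end{proof}

\section{Logarithmic phases}\label{sec-phase}

This section takes place entirely on $Z$, with $\Phi$ as in \eqref{Phi}. Fix a real function $\rho\in C_0^\infty(-1,1)$ with $\rho=1$ on $[-\frac12,\frac12]$.

Suppose first that $\theta$ is null-homotopic, so that it may be taken real-valued. The next result upgrades any estimate with a finite loss of derivatives to hypoellipticity.

\begin{proposition}\label{barrier}
Let $\theta$ be real-valued, and let $T\in\Psi^{0+}$ have symbol $e^{-i\Phi}$. Let $J\subset\R$ be compact and put $T_c=e^{ic}T$. Assume that for some $k\ge0$ and every $\ell$,
\begin{equation}\label{hyp}
\|g\|_{-k}^2\lesssim\|(1-T_c)g\|_k\|g\|_k+\|g\|_{-\ell}^2,\qquad g\in C^\infty(Z),\ c\in J.
\end{equation}
Then for all $s,\ell\ge0$ there is $s'$ such that
\[
\|g\|_s\lesssim\|(1-T_c)g\|_{s'}+\|g\|_{-\ell},
\]
uniformly in $c\in J$, for every distribution $g$ for which the right side is finite.
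\end{proposition}

\begin{proof}
All bounds below are uniform in $c\in J$. Let
\[
\Gamma=\{\dist(\Phi-c,2\pi\Z)\ge\tfrac12\}\subset T^*Z.
\]
Say that a bounded family in $\Psi^r$ is \emph{carried by} $\Gamma$ if its full symbols in all charts are supported in $\Gamma$, modulo a bounded family in $S^{-\infty}$.

\smallskip
{\sc Step 1: The elliptic region.} On $\Gamma$ the symbol $1-e^{-i(\Phi-c)}$ is bounded away from zero. Let $E$ be a bounded family in $\Psi^r$ carried by $\Gamma$. Dividing its principal symbol by $1-e^{-i(\Phi-c)}$ gives $E_1\in\Psi^{r+}$ such that $E-E_1(1-T_c)$ is bounded in $\Psi^{r-1/2}$ and again carried by $\Gamma$. Iteration and asymptotic summation yield $E=E'(1-T_c)+R$, with $E'$ bounded in $\Psi^{r+1}$ and $R$ bounded in $\Psi^{-\infty}$. Therefore
\begin{equation}\label{elliptic}
\|Eg\|_s\lesssim\|(1-T_c)g\|_{s+r+1}+\|g\|_{-\ell}.
\end{equation}

\smallskip
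{\sc Step 2: The shells.} Put $q_n=\rho(\Phi-c-2\pi n)$ and $X_n=\Op(q_n)$ for $n\in\Z$. These vanish when $n$ is sufficiently negative. Each $q_n$ has compact support, so $X_n$ is smoothing. The $q_n$ are bounded in $S^{0+}$, and their sum lies in $S^{0+}$. With $\alpha=\pi/\max b$ and $\alpha'=\pi/\min b$,
\[
e^{\alpha n}\lesssim\jp\eta\lesssim e^{\alpha'n}\quad\text{on }\supp q_n.
\]
Hence for $\sigma\ge0$,
\begin{equation}\label{shell}
X_n=O(e^{-\sigma n})\text{ in }\Psi^{\sigma/\alpha+\eps},\qquad X_n=O(e^{\alpha'\sigma n})\text{ in }\Psi^{-\sigma+\eps}.
\end{equation}

The operator $1-\sum X_n$ is carried by $\Gamma$, so \eqref{elliptic} controls $g-\sum X_ng$. It remains to sum the norms $\|X_ng\|_s$.

\smallskip
{\sc Step 3: Decoupling.} Off $\Gamma$ each $q_n$ is locally constant. Thus the family $e^{\sigma n}[T_c,X_n]$, which is bounded in $\Psi^{\sigma/\alpha+1}$, is carried by $\Gamma$. Write
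\[
(1-T_c)X_ng=X_n(1-T_c)g-[T_c,X_n]g .
\]
By \eqref{elliptic} and \eqref{shell}, for every $\sigma$ there is $s'$ such that
\[
\|(1-T_c)X_ng\|_k\lesssim e^{-\sigma n}\mathfrak m,\qquad \mathfrak m=\|(1-T_c)g\|_{s'}+\|g\|_{-\ell}.
\]
Again by \eqref{shell}, $\|X_ng\|_{-\ell'}\lesssim e^{-\sigma n}\mathfrak m$ if $\ell'$ is large enough. Moreover,
\[
\|X_ng\|_{2s+k}\lesssim e^{Cn}\mathfrak m,\qquad C=\alpha'(2s+k+\ell+1),
\]
and $C$ does not depend on $\sigma$.

Now apply \eqref{hyp} to the smooth function $X_ng$, with $\ell'$ in place of $\ell$. We get $\|X_ng\|_{-k}\lesssim e^{(C-\sigma)n/2}\mathfrak m$. Choose $\sigma=3C+4$. Then
\[
\|X_ng\|_s^2\le\|X_ng\|_{-k}\|X_ng\|_{2s+k}\lesssim e^{-2n}\mathfrak m^2,
\]
so the norms $\|X_ng\|_s$ are summable.
\end{proof}

When $\theta$ winds, there are singular solutions that cannot even be approximated by smooth ones.

\begin{proposition}\label{spiral}
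Let $\dim Z=1$, and suppose that $\theta$ has winding number $w\ne0$ on a component $Z_0$. Let $U\in\Psi^{0+}$ be unitary with symbol $e^{-i\Phi}$. Then there is $g\in H^{-3/4}(Z)$ with $(1-U)g\in C^\infty(Z)$ for which no sequence $g_j\in C^\infty(Z)$ satisfies
\begin{equation}\label{approx}
g_j\to g\text{ in }H^{-2}(Z),\qquad (1-U)g_j\to(1-U)g\text{ in }H^{7/8}(Z).
\end{equation}
\end{proposition}

\begin{proof}
{\sc Step 1: Index.} Write $Z_0=\R/L\Z$ using arc length. Let $\Pi_\pm$ be the projections onto the positive and negative Fourier modes on $Z_0$. They commute with all pseudodifferential operators modulo smoothing ones.

The Toeplitz operators $\Pi_\pm e^{i\theta}\Pi_\pm$ have index $\mp w$. The operators $\Pi_\pm\Op(\jp\eta^{-2i\tau b})\Pi_\pm$, $0\le\tau\le1$, have index zero. Indeed, their symbols are of order $0$ and type $(1,\frac14)$, so they are bounded. Replacing $\tau$ by $-\tau$ gives parametrices whose remainders depend continuously on $\tau$ in $\Psi^{-3/4}$. The index is the difference of the traces of the squared remainders, and is therefore constant in $\tau$. It follows that for one choice $\Pi\in\{\Pi_+,\Pi_-\}$, the operator $\Pi U\Pi$ has positive index on $\mathcal H=\Pi L^2(Z)$.

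On $\mathcal H$ put
\[
C=\Pi U\Pi(1-e^{-\Lambda}),\qquad \delta(g)=\|g\|_0^2-\|Cg\|_0^2.
\]
Then $(C-U)\Pi$ is smoothing, and
\begin{equation}\label{defect}
(e^{-\Lambda}g,g)\le\delta(g)\lesssim\|g\|_{-2}^2 .
\end{equation}
Since $C$ is unitary modulo compact operators, $C-r$ is Fredholm of positive index for $0\le r<1$. Choose $g_r\in\mathcal H$ with $Cg_r=rg_r$ and $\|g_r\|_{-3/4}=1$.

\smallskip
{\sc Step 2: A positive commutator.} Lift $\theta$ to $\R$, so that $\Phi(y+L,\eta)=\Phi(y,\eta)-2\pi w$. Define a function on $T^*Z_0$ by
\[
f(y,\eta)=\sum_{j\in\Z}\sum_{k=0}^{|w|-1}\rho^2\bigl(\Phi(y+jL,\eta)-2\pi k\bigr)\arctan(y+jL).
\]
The numbers $jw+k$ run once through $\Z$. So at most one term is nonzero at each point, and for that term $|y+jL|\lesssim1+\log\jp\eta$. The function $f$ lies in $S^{0+}$ and is also a symbol of order $0$ and type $(1,\frac14)$. Hence $B=\Op(f)$ is bounded on $L^2$.

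Modulo $\Psi^{-2+}$, the operator $U^*BU-B=U^*[B,U]$ is the quantization of
\[
\partial_\eta\Phi\,\partial_yf-\partial_y\Phi\,\partial_\eta f .
\]
For $|\eta|\ge1$ this equals $(\operatorname{sgn}\eta)\,q^2$, where
\[
q=\frac{(2b|\eta|)^{1/2}}{\jp\eta}\sum_{j,k}\frac{\rho(\Phi(y+jL,\eta)-2\pi k)}{\jp{y+jL}} .
\]
We cut $q$ off near $\eta=0$, so that $q\in S^{-1/2+}$. The sign of $\eta$ is constant on the microsupport of $\Pi$. Thus for $g\in\mathcal H$,
\[
\|\Op(q)g\|_0^2\lesssim|(BCg,Cg)-(Bg,g)|+\|g\|_{-7/8}^2 .
\]

Where $\dist(\Phi,2\pi\Z)\le\frac12$ and $|\eta|\ge1$, the function $1/q$ satisfies the estimates of $S^{1/2+}$. Where $\dist(\Phi,2\pi\Z)\ge\frac14$, the function $r-e^{-i\Phi}$ is bounded away from zero, uniformly for $\frac12\le r\le1$. A partition of unity in $\Phi$ therefore gives, on $Z_0$,
\[
\Lambda^{-3/4}=E_1\Op(q)+E_2(r-U)+E_3,
\]
with $E_1,E_2$ bounded in $\Psi^0$ and $E_3$ bounded in $\Psi^{-1}$. After interpolating the lower order norm, we obtain
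\begin{equation}\label{escape}
\|g\|_{-3/4}^2\lesssim|(BCg,Cg)-(Bg,g)|+\|(r-C)g\|_0^2+\|g\|_{-2}^2
\end{equation}
for $g\in\mathcal H$ and $\frac12\le r\le1$.

\smallskip
{\sc Step 3: The limit $r\to1$.} For $g=g_r$, the first term on the right of \eqref{escape} is
\[
(1-r^2)|(Bg_r,g_r)|\lesssim(1-r^2)\|g_r\|_0^2=\delta(g_r).
\]
By \eqref{defect} and \eqref{escape}, $\|g_r\|_{-2}\gtrsim1$. So along a sequence $r\to1$, the $g_r$ converge weakly in $H^{-3/4}$ and strongly in $H^{-2}$ to some $g\neq0$. It satisfies $\Pi g=g$ and $Cg=g$, and hence $(1-U)g$ is smooth.

Suppose that \eqref{approx} holds, and put $h_j=\Pi g_j$. Then $h_j\to g$ in $H^{-2}$ and $(1-C)h_j\to0$ in $H^{7/8}$. Since $B,C\in\Psi^{0+}$,
\[
|(BCh_j,Ch_j)-(Bh_j,h_j)|\lesssim\|(1-C)h_j\|_{7/8}\|h_j\|_{-3/4}.
\]
So \eqref{escape} with $r=1$ shows that $h_j$ is bounded in $H^{-3/4}$. Consequently
\[
(e^{-\Lambda}h_j,h_j)\le\delta(h_j)\le2\re((1-C)h_j,h_j)\to0 .
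\]
The left side tends to $(e^{-\Lambda}g,g)>0$, which is a contradiction.
\end{proof}

\section{Self-adjointness and spectrum}\label{sec-main}

By Corollary \ref{adjoint}, $A_\theta$ is self-adjoint exactly when $A_\theta^\infty$ is essentially self-adjoint. In that case $\Dom_\theta^\infty$ is a core.

\begin{theorem}\label{SA}
Let $d\ge3$ and $\theta\in C^\infty(Z;\R/2\pi\Z)$. If $\theta$ is null-homotopic, then $A_\theta$ is self-adjoint. If $d=3$, then $A_\theta$ is self-adjoint if and only if $\theta$ has winding number zero on every component of $Z$.
\end{theorem}

\begin{proof}
Let $\theta$ be null-homotopic, and let $u\in\Dom_\theta$ solve $Au=\lambda u$ with $\lambda\notin\R$. Then $P(\lambda)\partial_\nu u=0$ by \eqref{bdryeq}. By \eqref{reduced} and Proposition \ref{traceprop}$(ii)$, $(1-T)\gamma_+u$ is smooth.

Estimate \eqref{weak} implies \eqref{hyp} with $k=2$ and $J=\{0\}$. So $\gamma_+u$ is smooth by Proposition \ref{barrier}. Using Proposition \ref{traceprop}$(ii)$ once more, we find $u\in\Dom^\infty_\theta$. Since $A^\infty_\theta$ is symmetric, $u=0$. Thus both deficiency spaces of $A_\theta^\infty$ are trivial.

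Now let $d=3$, and suppose that some winding number is nonzero. Take $\lambda=-1$, the operator $U$ of Proposition \ref{energy}, and the distribution $g$ of Proposition \ref{spiral}. Then $(1-T)g$ is smooth, so by Lemma \ref{poisson}
\begin{equation}\label{lift}
\vp=Gg+G_-\bigl(e^{-i\theta}(1-T)g\bigr)
\end{equation}
belongs to $\B$. Its traces are $\gamma_+\vp=g$ and $\gamma_-\vp=e^{-i\theta}g$. By Lemma \ref{reduction}, $\vp=\partial_\nu u$ for some $u\in\Dom_\theta$.

If $A_\theta$ were self-adjoint, there would be $u_j\in\Dom_\theta^\infty$ converging to $u$ in the graph norm. By \eqref{reduced} and Proposition \ref{traceprop}$(i)$, the smooth functions $g_j=\gamma_+u_j$ would satisfy \eqref{approx}. This is impossible.
\end{proof}

The flat model suggests what to expect of the spectrum. With $b$ and $\theta$ constant, separation of variables gives the values
\[
\lambda=|\eta|^2-e^{(\theta+2\pi n)/b},\qquad n\in\Z,
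\]
where $\eta$ is the tangential frequency. When $\eta$ is quantized, whether these values accumulate at finite points is a Diophantine question about $\theta$. The next theorem shows that the corresponding contrast between category and measure persists in every geometry.

\begin{theorem}\label{Spec}
Let $\theta$ be null-homotopic.
\begin{enumerate}[$(i)$]
\item For $d\ge3$, there is a dense $G_\delta$ set of $c\in\R$ for which $\spec A_{\theta+c}=\R$.
\item For $d=3$, the operator $A_{\theta+c}$ has compact resolvent for almost every $c\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\theta$ by $\theta+c$ replaces $T$ by $T_c=e^{ic}T$.

\smallskip
$(i)$ For an open interval $I$, let $O_I$ be the set of $c$ for which $\spec A_{\theta+c}$ meets $I$. By Baire's theorem, applied to intervals with rational endpoints, it suffices to show that $O_I$ is open and dense.

Let $c\in O_I$ and $\lambda\in I\cap\spec A_{\theta+c}$. There is $u\in\Dom^\infty_{\theta+c}$ with
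\[
\|(A-\lambda)u\|<\dist(\lambda,\R\setminus I)\,\|u\|.
\]
Choose $v\in\Dom_{\max}$ with $\partial_\nu v=G_+\gamma_+u$. Then $u+(e^{i\tau}-1)v\in\Dom_{\theta+c+\tau}$, and this function satisfies the same inequality for small $\tau$. So $O_I$ is open.

Suppose that $O_I$ is disjoint from a compact interval $J$ of positive length. Fix $\lambda\in I\setminus\spec A_N$. Then $\|u\|\lesssim\|(A-\lambda)u\|$ on $\Dom_{\theta+c}$, uniformly in $c\in J$.

Given $g\in C^\infty(Z)$, define $\vp$ by \eqref{lift} with $\theta+c$ in place of $\theta$. Let $u\in\Dom_{\theta+c}$ be the function provided by Lemma \ref{reduction}. By Lemma \ref{poisson} there is $k\geq2$, independent of $\ell$, such that
\[
\|g\|_{-2}\lesssim\|\vp\|_\B\lesssim\|(A-\lambda)u\|\lesssim\|P\vp\|_{H^{3/2}}\lesssim\|(1-T_c)g\|_k+\|g\|_{-\ell}.
\]
This implies \eqref{hyp}. Let $U$ be as in Proposition \ref{energy}. Since $T-U$ is smoothing, Proposition \ref{barrier} shows that every distribution with $Ug=e^{-ic}g$, $c\in J$, is smooth. It also gives $\|g\|_1\lesssim\|g\|_0$ for all such $g$, with a uniform constant.

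Both $U$ and $U^*$ act continuously on the nuclear space $C^\infty(Z)$. By the theorem on generalized eigenfunctions \cite[Chapter I, \S4]{GV}, the spectral measure of $U$ is carried by the set of $z$ for which $Ug=zg$ has a nonzero distributional solution. On the arc $e^{-iJ}$ all these solutions are in $L^2$, so the spectral measure is pure point there. An orthonormal system of eigenfunctions is bounded in $H^1(Z)$, and is therefore finite. Thus the interior of the arc contains no essential spectrum of $U$.

On the other hand, fix $c$ in the interior of $J$ and $y_0\in Z$. Choose $\eta_j\in T^*_{y_0}Z$ with $|\eta_j|\to\infty$ and $\Phi(y_0,\eta_j)\in c+2\pi\Z$. In a chart centered at $y_0$, the wave packets
\[
g_j=|\eta_j|^{(d-2)/4}\rho(|\eta_j|^{1/2}|y|)\,e^{iy\cdot\eta_j}
\]
have norms comparable to $1$ and tend weakly to zero. They are concentrated where $|y|\le|\eta_j|^{-1/2}$ and $|\eta-\eta_j|\le|\eta_j|^{1/2+\eps}$. On this set $e^{-i\Phi}-e^{-ic}=O(|\eta_j|^{-1/2+\eps})$. Hence $(U-e^{-ic})g_j\to0$, so $e^{-ic}$ is in the essential spectrum of $U$. This contradiction shows that $O_I$ is dense.

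\smallskip
$(ii)$ Take $\lambda=-1$. Since $\dim Z=1$, the operator $\Lambda^{-3/4}$ is Hilbert--Schmidt. By Lemma \ref{boundary}, for almost every $c$,
\[
\sup_{0\le r<1}\bigl\|\Lambda^{-3/4}(1-re^{ic}U)^{-1}\Lambda^{-3/4}\bigr\|<\infty .
\]
Fix such a $c$. For smooth $g$ this gives $\|g\|_{-3/4}\lesssim\|(1-re^{ic}U)g\|_{3/4}$ uniformly in $r$. Letting $r\to1$, we get
\[
\|g\|_{-3/4}\lesssim\|(1-T_c)g\|_{3/4}+\|g\|_{-2}.
\]

Apply this to $g=\gamma_+u$ with $u\in\Dom^\infty_{\theta+c}$. By \eqref{reduced} and Proposition \ref{traceprop}$(i)$ and $(iv)$,
\[
\|\partial_\nu u\|_{H^{-4/3}(Y)}\lesssim\|u\|+\|Au\| .
\]
The estimate extends from the core to $\Dom_{\theta+c}$. So $\partial_\nu:\Dom_{\theta+c}\to H^{-3/2}(Y)$ is compact. By \eqref{decomp}, the embedding of $\Dom_{\theta+c}$ in $L^2(\Omega)$ is compact as well.
\end{proof}

\begin{remark}
Two questions are not settled here, both for $d\ge4$. One is whether every phase that is not null-homotopic destroys self-adjointness. The other is the nature of the spectrum for almost every $c$. The proofs for $d=3$ use the Toeplitz index and the Hilbert--Schmidt property of $\Lambda^{-3/4}$, and both require $\dim Z=1$.
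\end{remark}

\appendix
\section{Boundary values of resolvents}

The following lemma is classical and goes back to de Branges and to Birman and \`Entina; see \cite[Section 6.1]{Ya}. We include the short proof of the form in which it is used above.

\begin{lemma}\label{boundary}
Let $U$ be unitary and let $E$ be a self-adjoint Hilbert--Schmidt operator. Then $F(z)=E(1-zU)^{-1}E$ is bounded along almost every radius of the unit disc.
\end{lemma}

\begin{proof}
For $|z|<1$ the function $F$ is holomorphic with values in the trace class, and $\re F\ge0$. Hence $(1+F)^*(1+F)\ge1+F^*F$, and
\[
|\det(1+F)|^2\ge\det(1+F^*F)\ge1+\|F\|^2 .
\]
Thus $1/\det(1+F)$ is a bounded holomorphic function without zeros. By the theorems of Fatou and Riesz, it has a nonzero radial limit almost everywhere. The inequality then bounds $\|F\|$ along these radii.
\end{proof}

\end{document}
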